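\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Av}{\mathop{\mathbb{E}}}

\begin{document}

\title[Eigenvalues in primitive linear groups]{Finite primitive linear groups and eigenvalues of their elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

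\begin{abstract}
Let $g$ be an element of a finite primitive group $G\le\GL_d(\C)$, having order $m$ modulo scalars and exactly $k$ distinct eigenvalues. We prove that $m$ is the order of a permutation of at most $Ck$ points. We also prove that either $m\le C^{\omega(m)}k$, or $G$ preserves a tensor structure in which an alternating group acts on a constituent of a small tensor power of its permutation module. Here $C$ is an absolute constant, and both bounds are best possible apart from its value. The second result is the linear counterpart of the theorem on regular cycles conjectured by Giudici, Praeger and Spiga.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite subgroup of $\GL_d(\C)$ and let $g\in G$. We write $\deg(g)$ for the number of distinct eigenvalues of $g$, and $o(g)$ for the order of $g$ modulo scalars. Thus $\deg(g)\le o(g)$. For a permutation matrix, equality holds precisely when the permutation has a \emph{regular cycle}, one whose length is the order of the permutation. This link with representation theory lies behind the study of regular cycles by Siemons and Zalesskii~\cite{SZ}. Giudici, Praeger and Spiga~\cite{GPS} conjectured that an element of a primitive permutation group can lack a regular cycle only when the group is assembled, by product action, from the action of an alternating group on subsets. They reduced this to classical groups, and Guest and Spiga~\cite{GS} completed the proof.

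We study the corresponding question for linear groups. Recall that $G$ is \emph{primitive} if it is irreducible and does not permute the summands of any nontrivial direct decomposition of $\C^d$. Some such hypothesis is needed, because monomial groups contain reflections of every order. The question is: \emph{how large can $o(g)$ be, in terms of $\deg(g)$, for an element of a finite primitive linear group?}

A theorem of Blichfeldt~\cite{B} shows that $\deg(g)=2$ forces $o(g)\le5$. For elements of prime order, linear bounds are due to Robinson~\cite{R} and Zalesskii~\cite{Z}. For quasisimple groups the general question is \cite[Problem~1.1]{TZ}. Elements of prime power order in classical groups and in some exceptional groups are treated in \cite{DZ,TZ,TZ2}, also in cross characteristic. For elements of arbitrary order in symmetric and alternating groups and their covers, see \cite{St,PVS}. Results on prime powers do not combine well: linear bounds for all the prime power parts of $g$ give only $o(g)\le e^{O(\deg(g))}$.

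The group $\Sym(n)$, $n\ge5$, is primitive on its deleted permutation module, and there every element has fewer than $n$ eigenvalues. Our first theorem says that, up to a constant, nothing worse can happen.

\begin{theorem}\label{T1}
There is an absolute constant $C$ such that the following holds. Let $g$ be an element of a finite primitive subgroup of $\GL_d(\C)$, and let $o(g)=p_1^{a_1}\cdots p_t^{a_t}$ be the prime factorisation. Then
\[p_1^{a_1}+\dots+p_t^{a_t}\le C\deg(g).\]
\end{theorem}

In other words, $o(g)$ is the order of a permutation of at most $Ck$ points, where $k=\deg(g)$. By Landau's theorem, $\log o(g)=O(\sqrt{k\log k})$.

Away from alternating groups the bound is nearly linear. The \emph{depth} of an irreducible $\Alt(n)$-module is the least $j$ such that it occurs in the $j$th tensor power of the natural permutation module. If the module is labelled by the partition $\lambda$, with conjugate $\lambda'$, its depth is $n-\max(\lambda_1,\lambda_1')$. Modules of small depth play the part that actions on subsets play in \cite{GPS}. As usual, $\omega(m)$ is the number of distinct primes dividing $m$.

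\begin{theorem}\label{T2}
There is an absolute constant $C$ such that the following holds. Let $G\le\GL_d(\C)$ be finite and primitive, let $g\in G$, and put $m=o(g)$. Then one of the following occurs.
\begin{enumerate}
\item[(a)] $m\le C^{\omega(m)}\deg(g)$.
\item[(b)] For some $n\ge7$ and $r\ge1$ we have $\Alt(n)^r\trianglelefteq G$ and $\C^d=U^{\otimes r}\otimes M$. Here $\Alt(n)^r$ acts factor by factor on $U^{\otimes r}$ and trivially on $M$, and $U$ is a nontrivial irreducible module of depth at most $3(\omega(m)-1)$.
\end{enumerate}
\end{theorem}

The examples in Section~\ref{S6} show that (a) needs a factor of at least $2^{\omega(m)}$, and that the bound on the depth in (b) has the right order of magnitude. For a single quasisimple group the factor is a constant.

\begin{theorem}\label{T3}
There is an absolute constant $C$ such that the following holds. Let $Q\le\GL_d(\C)$ be a finite irreducible quasisimple group with $Q/Z(Q)$ not alternating, and let $h\in\GL_d(\C)$ normalise $Q$. Then $o(h)\le C\deg(h)$.
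\end{theorem}

Theorem~\ref{T2} also yields a counterpart of the corollary in \cite{GS} that bounds element orders by the degree.

\begin{corollary}\label{C4}
Let $G\le\GL_d(\C)$ be finite and primitive, with no subnormal subgroup $\Alt(n)$, $n\ge7$. If $g\in G$ has $k\ge3$ eigenvalues, then $o(g)\le k^{1+C/\log\log k}$ for an absolute constant $C$. In particular, $o(g)\le d^{1+o(1)}$.
\end{corollary}

We use the classification of finite simple groups. We work only in characteristic zero, and we have not computed the constants. Primitivity is used only to know that normal subgroups act homogeneously.

The plan follows that of \cite{GPS}, with the generalised Fitting subgroup in place of the O'Nan--Scott theorem. Section~\ref{S3} splits $g$ into tensor factors. Factors of symplectic type, which correspond to affine groups, are handled in Section~\ref{S4}. Quasisimple factors occupy Section~\ref{S5}. There we use the character bounds of Gluck~\cite{Gl}, Larsen and Tiep~\cite{LT}, and Guralnick, Larsen and Tiep~\cite{GLT}. These alone do not suffice for modules of small dimension, and two further arguments are needed. In bounded rank we show that eigenvalue multiplicities are periodic outside a thin set; for tori consisting of regular elements this phenomenon is exploited in \cite{TZ,TZ2}. In large rank we average over Heisenberg subgroups, in the spirit of Howe's notion of rank~\cite{GH}.

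\section{Basic lemmas}\label{S2}

Throughout, $K$ and $\sigma$ are positive absolute constants, respectively large and small, whose values may change from line to line. The symbol $\Av$ denotes an average over a finite set.

An \emph{operator} is an invertible linear map of finite order on a nonzero complex vector space. A linear map that normalises a finite irreducible group has a scalar power, so it becomes an operator after rescaling. Finite groups of operators are taken to be unitary. Let $\mu_N$ be the group of $N$th roots of unity. For an operator $h$ on $W$, let $\delta_N(h)$ be the largest proportion of a coset of $\mu_N$ in $\C^\times$ that consists of eigenvalues of $h$. Put
\[
\delta(h)=\delta_{o(h)}(h)=\frac{\deg(h)}{o(h)},\qquad
\tau(h)=\frac{|\tr h|}{\dim W},\qquad
\Sigma(h)=\sum_{i=1}^{o(h)}\tau(h^i)^2 .
\]

\begin{lemma}\label{Lbasic}
Let $h,h'$ be operators and $j,N,N'$ positive integers.
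\begin{enumerate}
\item[(a)] If $N$ divides $N'$, then $\delta_N(h)\ge\delta_{N'}(h)\ge\delta_N(h)N/N'$.
\item[(b)] $\delta_{jN}(h)\ge\delta_N(h^j)/j$. In particular, $\delta(h)\ge\delta(h^j)/j$.
\item[(c)] $\delta_{\lcm(N,N')}(h\otimes h')\ge\delta_N(h)\delta_{N'}(h')$.
\item[(d)] $\delta(h)\ge1/\Sigma(h)$ and $\Sigma(h)\le j\Sigma(h^j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a coset of $\mu_{N'}$ is a union of $N'/N$ cosets of $\mu_N$. For (b), the $j$th roots of the elements of a coset of $\mu_N$ form a coset of $\mu_{jN}$, and $o(h)$ divides $j\,o(h^j)$. For (c), the multiplication map from $\mu_N\times\mu_{N'}$ onto $\mu_{\lcm(N,N')}$ has fibres of equal size.

For (d), let $w_\lambda\dim W$ be the multiplicity of the eigenvalue $\lambda$. Then $\Sigma(h)=o(h)\sum_\lambda w_\lambda^2$, and the first claim follows from the Cauchy--Schwarz inequality. Passing to $h^j$ merges eigenspaces, which cannot decrease $\sum_\lambda w_\lambda^2$.
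\end{proof}

The next inequality is standard.

\begin{lemma}\label{Lcomm}
If $h$ is a unitary operator on $W$ and $H$ is a finite unitary group on $W$, then
\[\tau(h)^2\le\Av_{y\in H}\frac{\tr(h^{-1}yhy^{-1})}{\dim W}.\]
\end{lemma}

\begin{proof}
The map $T=\Av_y yhy^{-1}$ has the same trace as $h$. Moreover $|\tr T|^2\le\tr(T^*T)\dim W$, and $\tr(T^*T)=\Av_y\tr(h^{-1}yhy^{-1})$.
\end{proof}

We now fix notation for classical groups. Let $q$ be a power of a prime $p$. Let $V$ be an $n$-dimensional space of one of four kinds:
\begin{itemize}
\item \emph{linear}: over $\F=\F_q$, with the zero form;
\item \emph{unitary}: over $\F=\F_{q^2}$, with a nondegenerate Hermitian form;
\item \emph{symplectic}: over $\F=\F_q$, with a nondegenerate alternating form;
\item \emph{orthogonal}: over $\F=\F_q$, with a quadratic form whose polar form is nondegenerate.
\end{itemize}
Let $I(V)$ be the isometry group. In the linear case, $V=V_0\perp V_1$ means any direct decomposition. Put $\rho=q$ in the first two cases and $\rho=q^{1/2}$ in the last two. Put $X(V)=V\oplus V$ in the linear case and $X(V)=V$ otherwise. Then $|X(V)|=\rho^{2n}$, and an element $x\in I(V)$ fixes a proportion $\rho^{-2\rk(x-1)}$ of $X(V)$.

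Let $x=su$ be the Jordan decomposition of $x\in I(V)$. Then $V$ is the orthogonal sum of the $\pm1$-eigenspaces of $s$ and of subspaces $V_\phi$. Here $\phi$ runs over the other irreducible factors of the minimal polynomial of $s$; in the presence of a nonzero form, a factor is grouped with its dual. If $e$ is the total degree of $\phi$, then the centraliser of $s$ in $I(V_\phi)$ is $\GL_j(\rho^e)$ or $\GU_j(\rho^e)$ for some $j$, and $s$ is a scalar in this group~\cite{W}.

Let $d(x)$ be the sum of these degrees $e$, and let $p^{a(x)}$ be the order of $u$. Let $\nu(x)$ be the codimension of a largest eigenspace of $x$ over $\overline\F$. Put $b_0=0$ and $b_a=p^{a-1}$ for $a\ge1$. Since $x$ has a Jordan block of size greater than $b_{a(x)}$,
\begin{equation}\label{rank}
\rk(x-1)\ge d(x)+b_{a(x)},\qquad \nu(x)\ge b_{a(x)}.
\end{equation}

\begin{lemma}\label{Lcount}
Let $c$ run over a subset of a finite cyclic group, and for each $c$ let $x_c\in I(V)$ have order divisible by $|c|$. Then
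\[
\sum_{c:\,a(x_c)=a}\rho^{-1.2\,d(x_c)}\le Kp^a\quad\text{for each }a\ge0,
\qquad\text{and}\qquad
\sum_c\rho^{-2\rk(x_c-1)}\le K.
\]
\end{lemma}

\begin{proof}
Attach to $x_c$ the set $\mathcal T$ of pairs $(e,\pm)$ arising from its subspaces $V_\phi$, with sign $-$ for $\GL$ and $+$ for $\GU$. Then $d(x_c)\ge\sum_{\mathcal T}e$, and $|c|$ divides $2p^a\prod_{\mathcal T}(\rho^e\pm1)$. A cyclic group has at most $N$ elements of order dividing $N$. Summing over $\mathcal T$, the first sum is at most
\[2p^a\prod_{e\ge1}(1+2\rho^{-0.2e})^2\le Kp^a,\]
because $\rho\ge\sqrt2$. By \eqref{rank} and $\rho^2\ge p$, the second sum is then at most $K\sum_{a\ge0}p^{a-b_a}\le K$.
\end{proof}

\section{Primitive groups and tensor structures}\label{S3}

For an operator $h$ on $U$ and $t\ge1$, let $h^{[t]}$ be the operator on $U^{\otimes t}$ given by
\[v_1\otimes\dots\otimes v_t\mapsto hv_t\otimes v_1\otimes\dots\otimes v_{t-1}.\]
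The following is a linear version of the argument for product actions in \cite[Theorem~3.2]{GPS}.

\begin{lemma}\label{Lshift}
If $\dim U\ge2$, then $o(h^{[t]})=t\,o(h)$ and $\delta_{tN}(h^{[t]})\ge\delta_N(h)/2$ for every $N$.
\end{lemma}

\begin{proof}
The first claim is clear. Let $B$ be a set of $N\delta_N(h)$ eigenvalues in a coset of $\mu_N$, and fix a basis of eigenvectors. We can choose a basis vector $v$, with eigenvalue $\alpha$ say, so that at least half of the elements $\beta\in B$ are eigenvalues of basis vectors $w\ne v$. Up to scalars, $h^{[t]}$ permutes cyclically the $t$ shifts of $w\otimes v\otimes\dots\otimes v$, and its $t$th power multiplies them by $\beta\alpha^{t-1}$. So every $t$th root of $\beta\alpha^{t-1}$ is an eigenvalue. All these roots lie in one coset of $\mu_{tN}$.
\end{proof}

We say that a nonabelian irreducible $p$-group $Q$ is of \emph{symplectic type} if $Q/Z(Q)$ is elementary abelian. The next reduction is routine Clifford theory.

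\begin{proposition}\label{Pred}
Let $G\le\GL_d(\C)$ be finite and primitive, and let $g\in G$. Then, in a suitable tensor decomposition of $\C^d$,
\[g=h_1^{[t_1]}\otimes\dots\otimes h_s^{[t_s]}\otimes g',\qquad o(g)=\lcm_i\,\bigl(t_i\,o(h_i)\bigr).\]
Each $h_i$ is an operator normalising an irreducible group $Q_i\le\GL(U_i)$, which is either of symplectic type or a component of $G$.
\end{proposition}

\begin{proof}
Normal subgroups of $G$ act homogeneously, so abelian normal subgroups are scalar. Let $Q=O_p(G)$. If $Q$ had class $c\ge3$, then $\gamma_{c-1}(Q)$ would be abelian and not scalar. If $Q/Z(Q)$ had exponent $p^e$ with $e\ge2$, the same would hold for the subgroup generated by the $p^{e-1}$th powers. So $Q$ is scalar, or $Q/Z(Q)$ is elementary abelian and nontrivial.

Thus $F^*(G)$ is the central product of $Z(G)$, the nonabelian groups $O_p(G)$ and the components. Write $\C^d=U\otimes M$, with $U$ irreducible for $F^*(G)$. Then $U$ is the tensor product of faithful irreducible modules for the nonabelian factors. Since $g$ normalises $\End(U)$, we have $g=g_U\otimes g'$. As $C_G(F^*(G))=Z(G)$, we have $o(g)=o(g_U)$.

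Conjugation by $g$ permutes the matrix algebras spanned by the nonabelian factors. So $g_U$ is a tensor product with one term for each orbit. After identifying the modules in an orbit of length $t$ by means of $g$, that term is $h^{[t]}$, where $h$ induces the same automorphism as $g^t$ on the first factor. The formula for $o(g)$ follows from Lemma~\ref{Lshift}.
\end{proof}

\section{Groups of symplectic type}\label{S4}

\begin{theorem}\label{Tsymp}
If the operator $h$ normalises a group $Q\le\GL(U)$ of symplectic type, then $\Sigma(h)\le K$.
\end{theorem}

\begin{proof}
Commutation makes $V=Q/Z(Q)$ a symplectic space over $\F_p$. For a power $y$ of $h$, let $\bar y$ be its image in $\Sp(V)$. A transversal for $Z(Q)$ in $Q$ is a basis of $\End(U)$, which $y$ permutes up to scalars. The trace of $y$ on $\End(U)$ is $|\tr y|^2$. Therefore $\tau(y)^2=p^{-\rk(\bar y-1)}$ if $y$ centralises the preimage of $C_V(\bar y)$ in $Q$, and $\tau(y)=0$ otherwise.

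Let $M=|\bar h|$. Then $h^M$ is a scalar multiple of an element of $Q$, so $o(h)$ is $M$ or $pM$. Lemma~\ref{Lcount} gives $\Sigma(h)\le K\,o(h)/M$. We may therefore assume that $p$ is odd and $o(h)=pM$.

Modulo scalars, the normaliser of $Q$ now embeds in $V\rtimes\Sp(V)$. If $h$ corresponds to $(v,\bar h)$, then $h^M$ corresponds to the nonzero vector
\[z=(1+\bar h+\dots+\bar h^{M-1})v.\]
Let $p^b$ be the $p$-part of $M$. The polynomial $1+T+\dots+T^{M-1}$ annihilates every primary component of $\bar h$ except the unipotent one, and it is divisible by $(T-1)^{p^b-1}$. Hence $\bar h$ has a Jordan block of size at least $p^b$ for the eigenvalue $1$.

Modulo scalars, each $x\in\langle\bar h\rangle$ has $p$ preimages in $\langle h\rangle$, and they differ by powers of $z$. If $x$ is semisimple, then $C_V(x)$ is nondegenerate and contains $z$. So at most one preimage has nonzero trace, and these $x$ contribute at most $K$ to $\Sigma(h)$.

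If $x$ is not semisimple, then $b\ge1$, and the Jordan block above gives $\rk(x-1)\ge d(x)+p^b-p^{b-1}$. By Lemma~\ref{Lcount}, these $x$ contribute at most $Kp^{b+1-(p-1)p^{b-1}}$. This is at most $K$ because $p\ge3$.
\end{proof}

\section{Almost quasisimple groups}\label{S5}

Any finite collection of quasisimple groups may be ignored, since their automorphisms have bounded order. This disposes of the sporadic groups and the exceptional Schur multipliers.

Until Section~\ref{Salt}, let $\mathbf G$ be a simply connected simple algebraic group of rank $\ell$ in characteristic $p$. Let $F$ be a Steinberg endomorphism and $G=\mathbf G^F$. Let $q$ be the common absolute value of the eigenvalues of $F$ on the character group of an $F$-stable maximal torus. Let $W$ be a nontrivial irreducible $\C G$-module, with character $\chi$. We use the following results.
\begin{enumerate}
\item[(F1)] If $x\in G$ is not central, then $\tau(x)\le Kq^{-1/2}$ \cite{Gl}.
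\item[(F2)] For $x\in G$ we have $\tau(x)\le\chi(1)^{-\sigma\log|x^G|/\log|G|}$. If $G$ is classical of dimension $n$, then $\tau(x)\le\chi(1)^{-\sigma\nu(x)/n}$ \cite[Theorems~A and~5.5]{LT}.
\item[(F3)] $G$ has at most $Kq^\ell$ conjugacy classes \cite{FG}. Also $\chi(1)\ge q^\ell/K$, and $\chi(1)\ge q^{n-K}$ if $G$ is orthogonal of dimension $n$ \cite{LS}.
\item[(F4)] There is $\gamma>0$ with the following property. Let $V$ be linear, unitary or symplectic of large dimension, let $I(V)'\le H\le I(V)$, and let $x\in H$ satisfy $|C_H(x)|\le|H|^\gamma$. Then $|\eta(x)|\le\eta(1)^{0.1}$ for every irreducible character $\eta$ of $H$ \cite[Theorem~1.3]{GLT}.
\end{enumerate}

\begin{lemma}\label{Laut}
Let $h$ be an operator on $W$ that normalises the image of $G$ and induces $\alpha\in\Aut(G)$. Write $|G:C_G(\alpha)|=|G|^\theta$. Then
\[\tau(h)^2\le\chi(1)^{-\sigma\theta}+Kq^\ell|G|^{-\theta/2}.\]
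\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lcomm} with $H=G$. The commutators are uniformly distributed on a subset of $G$ of size $|G|^\theta$. By (F3), at most $Kq^\ell|G|^{\theta/2}$ elements lie in classes of size less than $|G|^{\theta/2}$. Apply (F2) to the remaining ones.
\end{proof}

\subsection{Groups of Lie type of bounded rank}

\begin{proposition}\label{Pbdd}
For every $R$ there is $c_R>0$ such that, if $\ell\le R$ and $g\in G$, then $g$ has at least $c_R|g|$ eigenvalues on $W$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $R$, and we may assume that $q$ is large. Write $g=su$ with $s$ semisimple and $u$ unipotent, and put $D=\langle s\rangle$. For an eigenvalue $\mu$ of $u$, let $f_\mu$ be the character of $D$ on the $\mu$-eigenspace.

\smallskip\noindent
\emph{Step 1. There is a set $\mathcal S$ of boundedly many pairs $(E,\xi)$, with $E\le D$ and $\xi$ a linear character of $D$, such that every $f_\mu$ is a linear combination of the functions $\xi\cdot1_E$.}

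Fix an $F$-stable maximal torus containing $s$. For $t\in D$, the group $\mathbf L=C_{\mathbf G}(t)$ is connected reductive and contains $u$. It is determined by its root system relative to this torus, so only boundedly many groups $\mathbf L$ occur. Fix one, and let $\mathbf M=C_{\mathbf G}(Z(\mathbf L)^\circ)$. This is an $F$-stable Levi subgroup containing $\mathbf L$. The character formula for Lusztig restriction \cite[Chapter~12]{DM} gives
\[\chi(tv)=({}^*R^{\mathbf G}_{\mathbf M}\chi)(tv)\qquad\text{whenever }C_{\mathbf G}(t)=\mathbf L\text{ and }v\in\langle u\rangle.\]

Lusztig induction respects geometric conjugacy classes \cite[Proposition~3.3.20]{GM}. So each constituent of ${}^*R^{\mathbf G}_{\mathbf M}\chi$ occurs in some $R^{\mathbf M}_{\mathbf T}(\vartheta)$ with $(\mathbf T,\vartheta)$ in the geometric class of $\chi$, and it has central character $\vartheta$ on $Z(\mathbf M)^F$. Up to $\mathbf M^F$-conjugacy there are boundedly many such pairs. Moreover $Z(\mathbf L)^\circ\le Z(\mathbf M)$, and $|Z(\mathbf L):Z(\mathbf L)^\circ|$ is bounded. Hence only boundedly many characters of $Z(\mathbf L)^F$ occur in these constituents.

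It follows that, on the set $\{t\in D:C_{\mathbf G}(t)=\mathbf L\}$, all the functions $t\mapsto\chi(tv)$ are combinations of the same bounded set of characters of $D$. The same is then true of all the $f_\mu$. By inclusion and exclusion, the indicator function of this set is a combination of the indicator functions of boundedly many subgroups of $D$. This proves Step~1.

\smallskip\noindent
\emph{Step 2. Separating two scales.}
By Step~1, the multiplicity $m(\lambda,\mu)$ of a linear character $\lambda$ in $f_\mu$ is, as a function of $\lambda$, a combination of the indicator functions of the cosets
\[\Lambda_{E,\xi}=\{\lambda:\lambda|_E=\xi|_E\}.\]
Let $\kappa=|\mathcal S|$, $N_1=4\kappa|Z(G)|$ and $N_{i+1}=2\kappa N_i^\kappa$. For some $i\le\kappa+1$, no subgroup $E$ in $\mathcal S$ has $N_i<|E|\le N_{i+1}$. Let $E_0$ be generated by those $E$ with $|E|\le N_i$, so that $|E_0|\le N_i^\kappa$ is bounded. Let $\Lambda$ be the union of the cosets $\Lambda_{E,\xi}$ with $|E|>N_{i+1}$. Then $|\Lambda|\le|D|/(2|E_0|)$. For $\lambda\notin\Lambda$, the multiplicity $m(\lambda,\mu)$ depends only on $\mu$ and $\lambda|_{E_0}$.

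Call $\mu$ \emph{good} if $m(\lambda,\mu)>0$ for some $\lambda\notin\Lambda$. For a good $\mu$, at least $|D|/(2|E_0|)$ characters $\lambda$ have $m(\lambda,\mu)>0$.

\smallskip\noindent
\emph{Step 3. Counting good eigenvalues.}
By (F1), an eigenspace of a subgroup $E\le D$ has dimension at most $(|Z(G)|/|E|+Kq^{-1/2})\chi(1)$. So the characters in $\Lambda$ account for at most half of $\dim W$, and the good $\mu$ account for at least half. By the Cauchy--Schwarz inequality, as in Lemma~\ref{Lbasic}(d), there are at least $|u|/(4\Sigma(u))$ good $\mu$. Since $|u|\le Kp\le Kq$, (F1) gives $\Sigma(u)\le K$.

Finally, $|s|$ and $|u|$ are coprime, so distinct pairs $(\lambda,\mu)$ give distinct eigenvalues $\lambda(s)\mu$ of $g$. Hence $\deg(g)\ge|s||u|/K$.
\end{proof}

\subsection{Classical groups of large dimension}

Let $V$ be as in Section~\ref{S2}, with $n$ larger than a suitable absolute constant. Let $G$ be the corresponding simply connected group. Thus $G=I(V)'$, except that $G$ is the spin group when $V$ is orthogonal and $q$ is odd. We identify $p$-subgroups of $I(V)'$ with their unique lifts to $G$. If $V=Y\perp Y^\perp$ and $\dim Y$ is large, let $G(Y)$ be the preimage of $I(Y)'$ in $G$.

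Call an operator on $W$ \emph{admissible} if it normalises the image of $G$ and induces conjugation by some $x\in I(V)$. In the symplectic and orthogonal cases we also require $x\in I(V)'$.

\begin{proposition}\label{Pcl}
Every admissible operator $h$ satisfies $\Sigma(h)\le K$.
\end{proposition}

We first attach groups $Z'\le Z\le N$ to a decomposition $V=V_0\perp V_1$ with $V_0\neq 0$.

In the linear case, write $V_1=A\oplus A'$. Let $N$ be the group of block unitriangular matrices for the ordering $(A,V_0,A')$, and let $Z=Z'=\Hom(A',A)$ be its corner block.

In the other cases, let $A\le V_1$ be totally singular of dimension at least $2$, and let $Z$ be the group of isometries acting trivially on $A^\perp$. Put $\varepsilon=-1$ in the symplectic case and $\varepsilon=1$ otherwise. For $a\in A$ and $u\in a^\perp$ we have the Eichler transformation
\[E(a,u):v\mapsto v+(v,a)u-\varepsilon(v,u)a+\beta(v,a)a.\]
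Here $\beta$ is a scalar making this an isometry, and we take $\beta=0$ when $u\in A$. Let $N$ be generated by $Z$ and the $E(a,u)$ with $a\in A$ and $u\in V_0$. Then $N/Z\cong A\otimes V_0$, with the scalar action on $A$ conjugated in the unitary case. Direct calculation gives
\begin{equation}\label{heis}
[E(a,u),E(a',u')]=E(a,\varepsilon(u,u')a')\qquad(a,a'\in A,\ u,u'\in V_0).
\end{equation}
Put $Z'=\langle E(a,a'):a,a'\in A\rangle$.

In every case $Z$ is central in $N$ and $Z'=[N,N]$. For a linear character $\psi$ of $Z$, let $W_\psi$ be its eigenspace in $W$.

\begin{lemma}\label{Lheis}
Let $h$ be admissible, inducing an element $x$ that preserves $V_0$ and is trivial on $V_1$. If $\psi$ is nontrivial on $Z'$, then $h$ preserves $W_\psi$ and
\[|\tr(h|W_\psi)|\le\rho^{-\rk(x-1)}\dim W_\psi.\]
\end{lemma}

\begin{proof}
The operator $h$ normalises $N$ and centralises $Z$. Let $J=\{y\in N:\psi([y,N])=1\}$. An element of $N\setminus J$ acts on $W_\psi$ as a conjugate of a nontrivial scalar multiple of itself, so its trace there is $0$. By Lemma~\ref{Lcomm}, $\tau(h|W_\psi)^2$ is at most the proportion of $N/J$ fixed by $x$.

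In the linear case, $N/J$ is a direct sum of $j\ge1$ copies of $V_0\oplus V_0^*$, where $j$ is the rank of $\psi$ regarded as a matrix. In the other cases \eqref{heis} gives $N/J\cong(A/A_\psi)\otimes V_0$, where
\[A_\psi=\{a\in A:\psi(E(a,a'))=1\text{ for all }a'\in A\}\]
is a proper subspace of $A$. In each case the proportion fixed by $x$ is at most $\rho^{-2\rk(x-1)}$.
\end{proof}

Averaging over conjugates transfers this estimate from one eigenspace to all of $W$. We write $W^H$ for the fixed space of a subgroup $H$.

\begin{lemma}\label{Lfix}
\begin{enumerate}
\item[(a)] If $V=Y\perp Y^\perp$, then $\dim W^{G(Y)}\le q^K\rho^{-\dim Y}\dim W$.
\item[(b)] If $\dim A\ge n/4-1$, and in the linear case also $\dim A'\ge n/4-1$, then $\dim W^{Z'}\le q^{-n/9}\dim W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an auxiliary decomposition $V=V'\perp V''$, with $\dim V''=4$, to which the construction above applies. Its commutator group is not central in $G$, so it acts nontrivially on $W$. Lemma~\ref{Lheis} therefore provides a nonzero $G(V')$-submodule $W_0$ with $\tau(y|W_0)\le\rho^{-\rk(y-1)}$ for all $y\in G(V')$.

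Let $P$ be the orthogonal projection onto $W_0$, and let $P_H$ be the orthogonal projection onto $W^H$. By Schur's lemma, the average of the $G$-conjugates of $P$ is the scalar $\dim W_0/\dim W$. Hence
\[\frac{\dim W^H}{\dim W}=\Av_{g\in G}\frac{\tr(P_{gHg^{-1}}P)}{\dim W_0}.\]
If $H_1\le gHg^{-1}\cap G(V')$, then $P_{gHg^{-1}}\le P_{H_1}$. So the term indexed by $g$ is at most
\begin{equation}\label{transfer}
\frac{\dim W_0^{H_1}}{\dim W_0}\le\Av_{y\in H_1}\rho^{-\rk(y-1)}\le\Bigl(\Av_{y\in H_1}\rho^{-2\rk(y-1)}\Bigr)^{1/2}.
\end{equation}
It remains to choose $H_1$ for each $g$.

(a) We may assume that $\dim Y$ is large. There is a nondegenerate subspace $Y_1\le gY\cap V'$ with $\dim Y_1\ge\dim Y-8$. In the linear case we choose it with a complement containing $gY^\perp+V''$. Take $H_1=G(Y_1)$. The last average in \eqref{transfer} is the number of orbits of $H_1$ on $X(Y_1)$, divided by $|X(Y_1)|=\rho^{2\dim Y_1}$. By Witt's lemma there are at most $q^K$ orbits.

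(b) Put $B=gA\cap V'$, so that $\dim B\ge n/4-5$. If there is a nonzero form, take $H_1=\langle E(b,b'):b,b'\in B\rangle$. The orbit of a vector $v\notin B^\perp$ contains $v+(B\cap v^\perp)$.

In the linear case, put $B_1=g(V_0\oplus A)+V''$, which has codimension at least $n/4-5$. Let $H_1$ consist of the maps $1+T$ with $T(V)\le B$ and $T(B_1)=0$. The orbit of a vector $v\notin B_1$ is $v+B$.

In both cases the number of orbits of $H_1$ on $V$ is at most $q^{K-n/4}|V|$. So \eqref{transfer} is at most $q^{K-n/8}\le q^{-n/9}$.
\end{proof}

\begin{lemma}\label{Lthree}
Let $h$ be admissible, inducing $x\in I(V)$. Then:
\begin{enumerate}
\item[(a)] $\tau(h)\le\rho^{-\nu(x)}+q^{-n/9}$ if $\nu(x)\le n/4$;
\item[(b)] $\tau(h)\le q^K\rho^{-0.9\,d(x)}$;
\item[(c)] $\tau(h)\le q^{K-\sigma\nu(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $\nu(x)\ge1$. The eigenvalue of the largest eigenspace lies in $\F$, and the corresponding scalar is an isometry. Dividing by it, we may assume that $\rk(x-1)=\nu(x)$. Then there is an $x$-invariant decomposition $V=V_0\perp V_1$ with $x$ trivial on $V_1$ and $\dim V_1\ge n/2$. Choose $A$, and $A'$ if needed, as in Lemma~\ref{Lfix}(b). The space $W$ is the sum of $W^{Z'}$ and the spaces $W_\psi$ covered by Lemma~\ref{Lheis}.

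(b) We may assume that $d(x)$ is large. A unipotent element of $\GL_j$ or $\GU_j$ decomposes the natural module into single Jordan blocks, orthogonally in the second case. Choose one such block in each $V_\phi$, and let $Y$ be their sum. Then $V=Y\perp Y^\perp$ is $x$-invariant, $e:=\dim Y\ge d(x)$, and $Y$ is a cyclic $\F[x]$-module. In particular, the centraliser of $x|_Y$ in $I(Y)$ has order at most $|\F|^e$.

The operator $h$ permutes the isotypic components of $H=G(Y)$ on $W$. On an invariant component, with irreducible character $\eta$, it acts as $h_\eta\otimes h'$, where $h_\eta$ acts on a module affording $\eta$. Therefore
\[\tau(h)\le\frac{\dim W^H}{\dim W}+\max_{\eta\ne1}\frac{|\tr h_\eta|}{\eta(1)},\]
the maximum being over the invariant $\eta$. Lemma~\ref{Lfix}(a) bounds the first term.

If $V$ is not orthogonal, then $|\tr h_\eta|=|\tilde\eta(x|_Y)|$ for an extension $\tilde\eta$ of $\eta$ to $\langle H,x|_Y\rangle$. By (F4) and (F3), the second term is at most $\eta(1)^{-0.9}\le q^K\rho^{-0.9e}$.

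If $V$ is orthogonal, we use $\sum_{y\in H}|\tr(yh_\eta)|^2=|H|$. The trace is constant on the $H$-conjugates of $h_\eta$, so $|\tr h_\eta|^2\le|C_H(x)|\le2q^e$. By (F3), the second term is at most $q^{K-e/2}=q^K\rho^{-e}$.

(c) In the symplectic and orthogonal cases this follows from (F2) and (F3). In the other cases, the centraliser of $x$ in the algebraic group $\GL_n$ is connected of dimension at most $n(n-\nu(x))$. Hence $|C_{I(V)}(x)|\le q^{n(n-\nu(x))+n}$ and $|G:C_G(x)|\ge q^{n(\nu(x)-2)}$. For $\nu(x)\ge8$ the claim follows from Lemma~\ref{Laut} and (F3). For smaller $\nu(x)$ it is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pcl}]
Let $h$ induce $x$. We sum over the elements $c=h^i$ of $\langle h\rangle$ modulo scalars, and put $x_c=x^i$. Let $s_0$ be a constant to be chosen.

Suppose that $\nu(x_c)>s_0$. Combine parts (b) and (c) of Lemma~\ref{Lthree} with weights $2/3$ and $1/3$, and use \eqref{rank}. This gives
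\[\tau(c)^2\le q^{K-\sigma s_0}\,\rho^{-1.2\,d(x_c)}\,2^{-\sigma b_{a(x_c)}}.\]
Now $\sum_{a\ge0}p^a2^{-\sigma b_a}\le Kp$. By Lemma~\ref{Lcount}, these $c$ contribute at most $q^{K-\sigma s_0}$, where $K$ and $\sigma$ do not depend on $s_0$. Fix $s_0$ so that this is at most $1$.

For the remaining $c$, multiply $x_c$ by a scalar isometry so that $\rk(x_c-1)=\nu(x_c)$. Lemma~\ref{Lcount} gives $\sum_c\rho^{-2\nu(x_c)}\le K$. In particular, there are at most $Kq^{2s_0}$ such $c$. By Lemma~\ref{Lthree}(a) they contribute at most $K+Kq^{2s_0-2n/9}$, which is bounded since $n$ is large.
\end{proof}

\subsection{Field automorphisms}

\begin{proof}[Proof of Theorem~\ref{T3}]
We may assume that $Q$ is the image of $G=\mathbf G^F$ on $W$. Fix $R$ so that Proposition~\ref{Pcl} applies whenever $\ell>R$. Let $A_0$ be the group of inner-diagonal automorphisms, and let $\varphi$ be the standard $p$-power field automorphism. Its order $f$ on $G$ satisfies $p^f\le q^3$. The group $A_0\langle\varphi\rangle$ has index at most $6$ in $\Aut(G)$ \cite[Section~2.5]{GLS}. By Lemma~\ref{Lbasic}(b), we may assume that $h$ induces an element of this group. Let $k$ be its order modulo $A_0$.

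Suppose first that $k=1$. If $\ell\le R$, a bounded power of $h$ is inner. If $\ell>R$, a bounded power of $h$ is admissible. Propositions~\ref{Pbdd} and~\ref{Pcl}, with Lemma~\ref{Lbasic}, give $\delta(h)\ge1/K$. The same follows whenever $k$ is bounded. So we may assume that $k$ exceeds a large constant $k_0$, and we shall show that $\Sigma(h)\le K$.

We use the Lang--Steinberg theorem as in \cite{GMPS}. Let $\alpha\in A_0\langle\varphi\rangle$ have order $j$ modulo $A_0$. Some generator of $\langle\alpha\rangle$ lies in $A_0\varphi^{f/j}$, and so extends to a Steinberg endomorphism of $\mathbf G$ and of the adjoint group. The fixed points form untwisted groups over the field of order $p^{f/j}\le q^{3/j}$, and they contain $C_G(\alpha)$ and $\alpha^j$ respectively. In a group of rank $\ell$ over $\F_{q_0}$, semisimple elements have order at most $(q_0+1)^\ell$ and unipotent elements have order at most $Kp\ell$. Hence
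\begin{equation}\label{lang}
|C_G(\alpha)|\le q^{3\dim\mathbf G/j},\qquad|\alpha^j|\le q^{K\ell/j}.
\end{equation}

We claim that $\Sigma(h^k)\le K$. If $\ell>R$, this follows from Proposition~\ref{Pcl} and Lemma~\ref{Lbasic}(d). If $\ell\le R$, then $o(h^k)\le q$ by \eqref{lang}, provided $k_0$ is large. The claim then follows by applying (F1) to a bounded power of $h^k$ that is inner.

By Lemma~\ref{Lbasic}(d), the powers of $h$ whose order modulo $A_0$ divides $12!$ contribute at most $K$ to $\Sigma(h)$. Every other power $c$ has order at least $13$ modulo $A_0$. By \eqref{lang}, Lemma~\ref{Laut} applies to $c$ with $\theta\ge3/4$, once $G$ is large. Since $q^\ell\le K|G|^{1/3}$, we obtain $\tau(c)^2\le Kq^{-\sigma\ell}$. By \eqref{lang}, the number of these powers is at most $kq^{K\ell/k}$, and $k\le3\log_2q$. Their total contribution is therefore bounded when $k_0$ is large. Lemma~\ref{Lbasic}(d) now gives $\delta(h)\ge1/K$.
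\end{proof}

\subsection{The alternating groups}\label{Salt}

\begin{lemma}\label{Lcycle}
Let $l\ge30$, and let $H$ be $\Alt(l)$ or its double cover. Let $x\in H$ map to the square of an $l$-cycle. Then $\delta(x)\ge1/K$ on every nontrivial irreducible $H$-module.
\end{lemma}

\begin{proof}
For modules of $\Alt(l)$, Yang and Staroletov~\cite{YS} determine the minimal polynomial of every permutation whose nontrivial cycles have equal length. For $l\ge30$ its degree is at least the order of the permutation minus one.

Now take a faithful module of the double cover, and a noncentral power $c$ of $x$. As $c$ moves all $l$ points, there is a set $Y$ of at least $l/3$ points that is disjoint from its image under $c$. Let $H_Y$ be the preimage of $\Alt(Y)$. It is perfect, so it commutes with $c^{-1}H_Yc$. Its irreducible constituents are faithful, and so have degree at least $|Y|-1$.

Apply Lemma~\ref{Lcomm} to $H_Y$. On a constituent $\eta\otimes\eta'$ of $H_Y\times c^{-1}H_Yc$, the average normalised trace of the commutators is $0$ or $\eta(1)^{-2}$, by orthogonality of characters. So $\tau(c)^2\le(|Y|-1)^{-2}$. Hence $\Sigma(x)\le K$.
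\end{proof}

\begin{proposition}\label{Palt}
Let $Q\le\GL(U)$ be irreducible and quasisimple with $Q/Z(Q)\cong\Alt(n)$. Let the operator $h$ normalise $Q$, and let $N$ divide $o(h)$. If $Q\cong\Alt(n)$ with $n\ge7$, assume that $U$ has depth at least $3\omega(N)-2$. Then $\delta_N(h)\ge K^{-\omega(N)}$.
\end{proposition}

\begin{proof}
We may assume that $N>1$ and $n\ge30$. Then $h$ induces a permutation $\pi\in\Sym(n)$ of order $o(h)$. Choose at most $\omega(N)$ cycles of $\pi$ whose lengths have least common multiple divisible by $N$. Discard those of length less than $30$. Let the remaining ones be $\pi_1,\dots,\pi_t$, and let $L$ be the least common multiple of their lengths. By Lemma~\ref{Lbasic}(a), $\delta_N(h)\ge\delta_L(h)/30!$.

Let $H_i$ be the preimage in $Q$ of the alternating group on the support of $\pi_i$. These groups commute with each other. We claim that $U$ has a constituent $\eta_1\otimes\dots\otimes\eta_t$ for $H_1\times\dots\times H_t$ with every $\eta_i$ nontrivial. This is clear if $Q$ is the double cover.

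Otherwise, let $U$ lie in the Specht module $S^\lambda$. A Specht module of positive depth, restricted to $\Sym(3)\times\Sym(n-3)$, has a constituent $S^{(2,1)}\otimes S^{\lambda^-}$. The diagram of $\lambda^-$ lies in that of $\lambda$, so the depth drops by at most $3$. We can therefore repeat this step $t$ times. It follows that $\prod_i(1-y_i)\ne0$ on $S^\lambda$ for any $t$ disjoint $3$-cycles $y_i$. Conjugating by a transposition that inverts $y_1$ shows that this product is nonzero on each $\Alt(n)$-constituent of $S^\lambda$. Taking $y_i\in H_i$ proves the claim.

The operator $h^2$ acts on $H_i$ as conjugation by a preimage $x_i$ of $\pi_i^2$. So on the isotypic component of $\eta_1\otimes\dots\otimes\eta_t$ it has the form $x_1\otimes\dots\otimes x_t\otimes h'$. Let $L'$ be the least common multiple of the orders of the $\pi_i^2$. Lemmas~\ref{Lcycle} and~\ref{Lbasic}(c) give $\delta_{L'}(h^2)\ge K^{-t}$. Since $L$ divides $2L'$, Lemma~\ref{Lbasic} gives $\delta_L(h)\ge K^{-t}/2$.
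\end{proof}

\section{Concluding remarks}\label{S6}

Theorems~\ref{T1} and~\ref{T2} both follow from one statement.

\begin{theorem}\label{Tmain}
Let $G\le\GL_d(\C)$ be finite and primitive, let $g\in G$, and let $N$ divide $o(g)$. Then $\delta_N(g)\ge K^{-\omega(N)}$, unless $G$ has a component $\Alt(n)$, $n\ge7$, whose irreducible constituents on $\C^d$ have depth at most $3(\omega(N)-1)$.
\end{theorem}

\begin{proof}
Assume that there is no such component, and decompose $g$ as in Proposition~\ref{Pred}. Assign each prime power exactly dividing $N$ to an index $i$ for which it divides $t_i\,o(h_i)$. This writes $N$ as a product of pairwise coprime numbers $N_i$, with $N_i$ dividing $t_i\,o(h_i)$.

Suppose that $N_i>1$, and put $N_i'=N_i/\gcd(N_i,t_i)$. Then $N_i'$ divides $o(h_i)$. By Theorem~\ref{Tsymp}, Theorem~\ref{T3} or Proposition~\ref{Palt}, together with Lemma~\ref{Lbasic}, we have $\delta_{N_i'}(h_i)\ge K^{-\omega(N_i)}$. As $N_i$ divides $t_iN_i'$, Lemma~\ref{Lshift} gives
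\[\delta_{N_i}\bigl(h_i^{[t_i]}\bigr)\ge(2K)^{-\omega(N_i)}.\]
This also holds when $N_i=1$. Now multiply these inequalities, using Lemma~\ref{Lbasic}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $N=m$ in Theorem~\ref{Tmain}. In the exceptional case, the normal closure of the component is $\Alt(n)^r$ for some $r$. It acts homogeneously, which gives the decomposition in (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $N_1<\dots<N_t$ be the prime powers exactly dividing $o(g)$. A nontrivial module has positive depth, so the exception in Theorem~\ref{Tmain} cannot occur for $N=N_i$. Thus, for an absolute constant $c>0$, the operator $g$ has a set $S_i$ of at least $cN_i$ eigenvalues in a coset of $\mu_{N_i}$.

Two of these cosets share at most one point. Also $N_i$ is at least the $i$th prime, so $cN_i\ge2i$ for all $i$ beyond some absolute constant $i_0$. Hence
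\[\deg(g)\ge\sum_{i>i_0}(|S_i|-i)\ge\frac c2\sum_{i>i_0}N_i.\]
Each of the remaining $N_i$, of which there are at most $i_0$, is at most $\deg(g)/c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
Part (a) of Theorem~\ref{T2} holds, and $\omega(m)\le K\log m/\log\log m$. So $\log k\ge(1-K/\log\log m)\log m$. Since $m\ge k$, the bound follows.
\end{proof}

We close with the examples promised in the introduction.

First, take $t$ distinct primes $p\ge5$. Let the product of the groups $\SL_2(p)$ act on the tensor product of irreducible modules of dimension $(p-1)/2$. Each factor is primitive, having no proper subgroup of index less than $p$. The simple quotients are pairwise nonisomorphic, so every maximal subgroup of the product contains all but one of the factors. Hence the product is primitive too. A product $g$ of transvections, one from each factor, has $o(g)=\prod p$ and
\[\deg(g)\le\prod\frac{p-1}2<\frac{o(g)}{2^{\omega(o(g))}}.\]
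So Theorem~\ref{T2}(a) is best possible apart from the value of $C$. Taking the smallest $t$ such primes shows the same for Corollary~\ref{C4}.

Second, let $n$ be the sum of the first $t$ primes, and let $g\in\Sym(n)$ have one cycle of each of these lengths. Put $j=\lfloor t/3\rfloor$, and let $\Sym(n)$ act on $S^{(n-j,j)}$. For large $t$ this action is primitive~\cite{DjM}. We have
\[\log\deg(g)\le j\log n=\bigl(\tfrac23+o(1)\bigr)t\log t,\qquad\log o(g)=(1+o(1))\,t\log t.\]
So, whatever the value of $C$, Theorem~\ref{T2}(a) fails for large $t$ on a module of depth $\lfloor\omega(o(g))/3\rfloor$.

\end{document}
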